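\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dem}{\noindent{\em Proof:\ }}
\newcommand{\QED}{\hfill\rule{2mm}{2mm}\medskip}

\title{A short proof of the global Carleman estimate for a transmission wave equation and of stability in a one-measurement inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the global Carleman estimate of Baudouin, Mercado and Osses for a wave equation whose coefficient jumps across a strictly convex interface, and of their Lipschitz stability theorem for the recovery of a potential. The only multiplier computation is a stationary Rellich identity, in which the interface contributes one nonnegative term. Time is handled by an expansion in Hermite functions. This gives an estimate with one large parameter, and the original estimate with two parameters follows by summing the exponential series.
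\end{abstract}

\section{Introduction and main results}

\subsection{Presentation of the problem}

A basic model in seismic imaging consists of a core surrounded by a second medium. One wants to identify a coefficient from the boundary record of a single wave. If the core is convex and is the faster medium, Snell's law lets the rays leave it, and a stable identification can be expected.

Baudouin, Mercado and Osses \cite{BMO} proved this in the plane. They combined the method of Bukhgeim and Klibanov \cite{BK} with a Carleman estimate containing two large parameters. Their proof expands nine space-time products and then balances eight interior integrals and ten interface integrals. Their weight was carried to higher dimensions in \cite{BM}. Baudouin, Imba, Mercado and Osses \cite{BIMO} later treated variable jumps, which we do not consider, with one parameter. They expand twelve products, and their estimate has remainder terms in the region where the weight is small. For constant speed and compactly supported functions, a one-parameter estimate on time intervals of any length appears in \cite[Lemma 5.2]{DD}. Observability alone is easier: the multiplier method gives it for star-shaped cores \cite[Chapter VI]{L} and for rougher coefficients \cite{EIMO}.

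Our proof replaces the space-time computation by three short steps.
\begin{enumerate}
\item In space, one Rellich identity suffices. Its flux through the interface is an increasing function of the coefficient, so the jump has the right sign.
\item In time, the weight is Gaussian and turns $\partial_t$ into the lowering operator of the Hermite functions. The one term of the wrong sign is controlled by testing the equation against the solution shifted by two Hermite indices.
\item The weight $\exp(2se^{\la\phi})$ is a positive combination of the weights $e^{n\la\phi}$. The second parameter therefore comes from Jensen's inequality, with no new computation. The inverse problem does not need this step.
\end{enumerate}

The weights, and the way two of them cover each other's singular points, are those of \cite{BMO}; see also \cite{DOP}. The sign in step 1 is the one exploited by Lions \cite{L}. Raising and lowering operators in Gaussian weighted estimates go back to Tr\`eves \cite{Tr}, and the Hermite operator is used for parabolic Carleman estimates in \cite{KT}. Section~\ref{sec:inv} is the usual argument of \cite{BK,IY,BMO}. We are not aware of an earlier use of the shift in step 2 or of the summation in step 3.

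\subsection{Inverse problem}

Throughout, $\Om\subset\RR^d$, $d\ge2$, is a bounded open set with smooth boundary $\Gamma$, and $\Om_1\subset\subset\Om$ is a strictly convex domain with $C^3$ boundary $\Gamma_1$. As in \cite{BMO}, strictly convex means that the curvature of $\Gamma_1$ is positive (all principal curvatures if $d>2$). Let $\nu$ and $\nu_1$ be the outward unit normals of $\Om$ and $\Om_1$. We set
\[
\Om_2=\Om\setminus\overline\Om_1,\qquad a=a_j\ \text{ in }\Om_j,\qquad L=\partial_t^2-\dv(a\nabla\,\cdot\,),
\]
with constants $a_1\ge a_2>0$. The setting of \cite{BMO} is $d=2$, $a_1>a_2$. All functions are real valued.

For $p\in L^\infty(\Om)$, let $u(p)\in C([0,T];H^1(\Om))\cap C^1([0,T];L^2(\Om))$ solve
\begin{equation}\label{wave}
Lu+pu=0\ \text{ in }\Om\times(0,T),\qquad u|_\Gamma=b,\qquad u(0)=u_0,\quad u_t(0)=u_1 .
\end{equation}
The data $b,u_0,u_1$ are fixed. If this solution exists for one potential, it exists for all of them, since the difference of two solutions has zero data.

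\begin{teo}\label{ip}
There is $T_0>0$, given by \eqref{T0}, with the following property. Let $T>T_0$ and $p\in L^\infty(\Om)$, and suppose that
\[
|u_0|\ge r>0\ \text{ a.e. in }\Om,\qquad u(p)\in H^1(0,T;L^\infty(\Om)).
\]
Then for every bounded set $\mathcal U\subset L^\infty(\Om)$ there is $C>0$ such that
\[
\|p-q\|_{L^2(\Om)}\le C\,\big\|a_2\partial_\nu\big(u(p)-u(q)\big)\big\|_{H^1(0,T;L^2(\Gamma))}\qquad\text{for all }q\in\mathcal U .
\]
The constant depends only on $a_1,a_2,\Om_1,\Om,T,\mathcal U,r$ and $\|u(p)\|_{H^1(0,T;L^\infty(\Om))}$. In particular, the measurement determines $p$.
\end{teo}

\begin{rem}\rm
Theorem 1 of \cite{BMO} is the case $b=0$, $u_0\in H^1_0(\Om)$. Taken literally, that case is incompatible with $|u_0|\ge r$, so we allow a general $b$, as in \cite{BIMO}. The linear result behind it, Theorem 3 of \cite{BMO}, is not affected by this and is contained in Theorem~\ref{lin} below.
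\end{rem}

\subsection{Carleman estimate}

Fix two distinct points $x_1,x_2\in\Om_1$. Let
\[
\mu_k(x)=\inf\{\rho>0:\ x_k+(x-x_k)/\rho\in\Om_1\}
\]
be the gauge of $\Om_1$ centered at $x_k$. Take open balls $B_k\subset\subset\Om_1$ centered at $x_k$ and so small that
\begin{equation}\label{balls}
\mu_k<\mu_l\ \text{ on }\overline B_k,\qquad \{k,l\}=\{1,2\}.
\end{equation}
This is possible because $\mu_k(x_k)=0<\mu_l(x_k)$, and it forces the balls to be disjoint. Let $\eta_k$ be smooth, with $0\le\eta_k\le1$, $\eta_k=0$ near $x_k$ and $\eta_k=1$ outside $B_k$. The weights are
\begin{equation}\label{weights}
h_k=a_1a_2(\eta_k\mu_k^2-1),\qquad \psi_k=\frac{h_k}{a},\qquad \phi^k=\psi_k-\beta t^2+M .
\end{equation}
Here $M$ is any real number and
\begin{equation}\label{beta}
0<\beta<\frac m2,\qquad m=\min_{k=1,2}\ \inf_{x\ne x_k,\ |\xi|=1}a_1a_2\,D^2(\mu_k^2)(x)(\xi,\xi).
\end{equation}
Proposition~\ref{weight} shows that $m>0$.

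We write $Q=\Om\times(-T,T)$, $\Gamma^k_+=\{x\in\Gamma:\partial_\nu\psi_k>0\}$, $\Sigma_+^k=\Gamma^k_+\times(-T,T)$, and
\[
E(f,g)=f_tg_t-a\nabla f\cdot\nabla g,\qquad E(f)=E(f,f).
\]
Let $X$ be the space of $u\in C(\RR;H^1_0(\Om))\cap C^1(\RR;L^2(\Om))$ that vanish for $|t|\ge T$ and satisfy $Lu\in L^2(\Om\times\RR)$. The last condition contains the transmission conditions on $\Gamma_1$. For $s,\la>0$ and $u\in X$ put
\[
\varphi=e^{\la\phi},\qquad \sigma=s\la\varphi,\qquad w=e^{s\varphi}u ,
\]
with a superscript $k$ when $\phi=\phi^k$. For a fixed $\gamma\in(0,1)$, the product rule gives
\begin{equation}\label{split}
e^{s\varphi}Lu=P_1w+P_2w-\gamma\sigma L(\phi)w,
\end{equation}
where
\[
P_1w=Lw+\sigma^2E(\phi)w,\qquad
P_2w=(\gamma-1)\sigma L(\phi)w-\la\sigma E(\phi)w-2\sigma E(\phi,w).
\]

\begin{teo}\label{carleman}
Let $T>0$ and assume \eqref{beta}. There are $C,\la_0>0$ such that, for all $u\in X$, $\la\ge\la_0$ and $s>0$,
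\begin{multline}\label{two}
\sum_{k=1}^2\iint_Q\Big(|P^k_1w^k|^2+|P^k_2w^k|^2+\sigma^k|\nabla_{x,t}w^k|^2+(\sigma^k)^3|w^k|^2\Big)\\
\le C\sum_{k=1}^2\Big(\iint_Qe^{2s\varphi^k}|Lu|^2+\iint_{\Sigma_+^k}\sigma^k|a_2\partial_\nu w^k|^2\Big).
\end{multline}
\end{teo}

\begin{rem}\label{compare}\rm
This contains Theorem 2 of \cite{BMO}. The weights are the same, with $M=M_1+a_2=M_2+a_1$, and the radii chosen there satisfy \eqref{balls}. The space $X$ is also the same, because a solution with right-hand side in $L^2$ and zero Cauchy data has finite energy. Among the conditions imposed there is $\beta<a_2\delta_1/2$, where $\delta_1$ is a lower bound for $D^2\psi_k$ away from $B_k$. This implies \eqref{beta}: in $\Om_2$ we have $D^2h_k=a_2D^2\psi_k$, and $D^2(\mu_k^2)$ is constant along rays from $x_k$, so $m\ge a_2\delta_1$. We need no other condition on $\beta$, $\gamma$ or $M$. If $\phi^k\ge0$ in $Q$, as in \cite{BMO}, a bounded potential may be added to $L$ for large $s$, since the last term on the left absorbs it.
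\end{rem}

We use two classical facts about the direct problem.
\begin{itemize}
\item For $q\in L^\infty(\Om)$, a source in $L^2(\Om\times(0,T))$ and Cauchy data in $H^1_0\times L^2$, the Dirichlet problem for $L+q$ has a unique solution in $C([0,T];H_0^1)\cap C^1([0,T];L^2)$. It satisfies the energy identity and the resulting energy estimate \cite[Chapter 3, \S8]{LM}. Its normal derivative is in $L^2(\Gamma\times(0,T))$ \cite[Chapter I, \S4]{L}; this property is local near $\Gamma$, where $a$ is constant.
\item Each $v$ in $\cD=\{v\in H^1_0(\Om):\dv(a\nabla v)\in L^2(\Om)\}$ belongs to $H^2(\Om_1)$ and to $H^2(\Om_2)$, and $v$ and $a\partial_{\nu_1}v$ have the same traces on both sides of $\Gamma_1$ \cite[Chapter 4]{McL}.
\end{itemize}

Section~\ref{sec:carl} proves Theorem~\ref{carleman}, and Section~\ref{sec:inv} proves Theorem~\ref{ip}.

\section{Proof of the Carleman inequality}\label{sec:carl}

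We omit the index $k$ when only one weight is involved. Constants $C$ never depend on $u$, $v$, $\tau$, $s$ or $\la$.

\subsection{Weight function}

\begin{propo}\label{weight}
We have $m>0$ and $h\in C^3(\overline\Om)$. On $\overline\Om\setminus B$, $D^2h\ge mI$ and $\nabla h\ne0$. On $\Gamma_1$, $h=0$ and $\nabla h=|\nabla h|\nu_1$. Consequently $\psi$ is Lipschitz in $\Om$ and $a\nabla\psi=\nabla h$.
\end{propo}

\dem
Take the center of the gauge as the origin. Then $\mu$ is convex and homogeneous of degree one, with $\Om_1=\{\mu<1\}$ and $\Gamma_1=\{\mu=1\}$. Rays from the origin cross $\Gamma_1$ transversally, so $\mu$ is $C^3$ away from the origin. There $x\cdot\nabla\mu=\mu>0$, so $\nabla\mu\ne0$. In
\[
\tfrac12D^2(\mu^2)(\xi,\xi)=(\nabla\mu\cdot\xi)^2+\mu\,D^2\mu(\xi,\xi)
\]
both terms are nonnegative. At a point of $\Gamma_1$, the first vanishes only for tangent $\xi$. For such $\xi\neq0$ the second is $|\nabla\mu|$ times the second fundamental form, which is positive. Since $D^2(\mu^2)$ is homogeneous of degree zero and $\Gamma_1$ is compact, $m>0$. The other assertions follow from \eqref{weights}.
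\QED

\subsection{The interior, the interface and the boundary}

Time plays no role in this subsection. Let $\tau\ge1$. Since $a\nabla\psi=\nabla h$, for $v\in H^1_0(\Om)$ we have, in the sense of distributions in all of $\Om$,
\begin{equation}\label{conj}
-e^{\tau\psi}\dv\big(a\nabla(e^{-\tau\psi}v)\big)=Sv+\tau Av,
\end{equation}
where
\[
Sv=-\dv(a\nabla v)-\frac{\tau^2}{a}|\nabla h|^2v,\qquad Av=2\nabla h\cdot\nabla v+(\Delta h)v .
\]
In particular $v\in\cD$ if and only if $e^{-\tau\psi}v\in\cD$. On $\cD$, $S$ is symmetric and $A$ is antisymmetric for the scalar product $(\cdot,\cdot)$ of $L^2$, whose norm we denote by $\|\cdot\|$. Set
\[
N(v)=\int_\Om a\big(|\nabla v|^2+\tau^2|\nabla\psi|^2v^2\big),\qquad
Y(v)=\int_B\big(|\nabla v|^2+\tau^2v^2\big)+\int_{\Gamma_+}|\partial_\nu v|^2 .
\]

\begin{propo}\label{space}
For all $v\in\cD$,
\[
(Sv,Av)\ge 2mN(v)-C\|v\|\,\|\nabla v\|-CY(v).
\]
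\end{propo}

\dem
The product rule gives
\begin{align*}
\nabla v\cdot\nabla(Av)&=2D^2h(\nabla v,\nabla v)+v\,\nabla\Delta h\cdot\nabla v+\dv(|\nabla v|^2\nabla h),\\
|\nabla h|^2\,v\,Av&=\dv(|\nabla h|^2v^2\nabla h)-2D^2h(\nabla h,\nabla h)v^2 .
\end{align*}
Hence, in each $\Om_j$, we have the Rellich identity
\begin{gather*}
Sv\,Av=2a\big[D^2h(\nabla v,\nabla v)+\tau^2D^2h(\nabla\psi,\nabla\psi)v^2\big]+a\,v\,\nabla\Delta h\cdot\nabla v+\dv V,\\
V=\Big(a|\nabla v|^2-\frac{\tau^2}{a}|\nabla h|^2v^2\Big)\nabla h-a(Av)\nabla v\ \in W^{1,1}(\Om_j).
\end{gather*}
We integrate it over $\Om_1$ and $\Om_2$. By Proposition~\ref{weight}, the terms other than $\dv V$ contribute at least $2mN(v)-C\|v\|\|\nabla v\|-CY(v)$. On $\Gamma$ we have $v=0$, so $V\cdot\nu=-a_2\,\partial_\nu h\,|\partial_\nu v|^2$, whose integral is at least $-CY(v)$.

On $\Gamma_1$, let $g=a\partial_{\nu_1}v$ and let $\nabla'v$ be the tangential gradient. Since $\nabla h=|\nabla h|\nu_1$,
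\[
V\cdot\nu_1=|\nabla h|\Big(a|\nabla'v|^2-\frac{g^2+\tau^2|\nabla h|^2v^2}{a}\Big)-(\Delta h)\,v\,g .
\]
Every quantity on the right except $a$ has the same value on the two sides of $\Gamma_1$, and the expression is nondecreasing in $a$. The interface contributes its value at $a_1$ minus its value at $a_2$, which is nonnegative.
\QED

\subsection{An estimate with one parameter}

Define
\begin{equation}\label{G}
G_\tau u=\tau E(\phi,u)+\tau^2E(\phi)u=\tau e^{-\tau\phi}E(\phi,e^{\tau\phi}u).
\end{equation}

\begin{propo}\label{oneprop}
Assume \eqref{beta}. There are $C>0$ and $\tau_0\ge1$ such that, for all $u\in X$ and $\tau\ge\tau_0$,
\begin{multline}\label{one}
\sum_{k=1}^2\iint_Qe^{2\tau\phi^k}\Big(|G^k_\tau u|^2+\tau|\nabla_{x,t}u|^2+\tau^3u^2\Big)\\
\le C\sum_{k=1}^2\Big(\iint_Qe^{2\tau\phi^k}|Lu|^2+\tau\iint_{\Sigma^k_+}e^{2\tau\phi^k}|\partial_\nu u|^2\Big).
\end{multline}
\end{propo}

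\dem
Mollifying $u$ in $t$ gives elements of $C_c^\infty(\RR;\cD)$, and $u$, $\nabla_{x,t}u$, $Lu$ and $\partial_\nu u$ are approximated in $L^2$. So we may assume $u\in C_c^\infty(\RR;\cD)$ and integrate over all $t\in\RR$. In this proof, norms, scalar products, $N$ and $Y$ include that integration.

Put $v=e^{\tau\phi}u$, $\kappa=4\tau\beta$, and
\[
Z=\partial_t+2\tau\beta t,\qquad Z^*=-\partial_t+2\tau\beta t,
\]
so that $e^{\tau\phi}u_t=Zv$. The Hermite functions $(e_n)_{n\ge0}$, scaled so that $e_0$ is a multiple of $e^{-\tau\beta t^2}$, form an orthonormal basis of $L^2(\RR)$ with
\[
Ze_n=\sqrt{\kappa n}\,e_{n-1},\qquad Z^*e_n=\sqrt{\kappa(n+1)}\,e_{n+1}.
\]
Write $v=\sum_nv_n(x)e_n(t)$. Then $\|Zv\|^2=\kappa\sum_n n\|v_n\|^2$.

\smallskip\noindent{\em The commutator.}
By \eqref{conj},
\[
F:=e^{\tau\phi}Lu=(Z^2+S+\tau A)v .
\]
Compare it with $F^*:=(Z^{*2}+S-\tau A)v$. Operators in $t$ commute with operators in $x$, so $(Z^2v,(S+\tau A)v)=(Z^{*2}v,(S-\tau A)v)$. Moreover,
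\[
\|Z^{*2}v\|^2-\|Z^2v\|^2=\kappa^2\sum_n\big[(n+1)(n+2)-n(n-1)\big]\|v_n\|^2=4\kappa\|Zv\|^2+2\kappa^2\|v\|^2 .
\]
Therefore
\begin{equation}\label{comm}
\|F^*\|^2+4\tau(Sv,Av)=\|F\|^2+4\kappa\|Zv\|^2+2\kappa^2\|v\|^2 .
\end{equation}

\noindent{\em The time derivative.}
Let $U$ be the contraction of $L^2(\RR)$ defined by $Ue_0=Ue_1=0$ and $Ue_n=e_{n-2}$ for $n\geq2$, acting in $t$ only. Then
\[
(Z^2v,Uv)=\kappa\sum_n\sqrt{n(n-1)}\,\|v_n\|^2\ge\|Zv\|^2-\kappa\|v\|^2 .
\]
By \eqref{conj}, Cauchy--Schwarz and the parallelogram law,
\[
\big|((S+\tau A)v,Uv)\big|=\Big|\iint a\,(\nabla v-\tau v\nabla\psi)\cdot U(\nabla v+\tau v\nabla\psi)\Big|\le N(v).
\]
Testing $Z^2v=F-(S+\tau A)v$ against $Uv$ thus gives
\begin{equation}\label{time}
\|Zv\|^2\le N(v)+\kappa\|v\|^2+\|F\|\,\|v\| .
\end{equation}

\noindent{\em Carrying out the absorption.}
Insert Proposition~\ref{space} and \eqref{time} into \eqref{comm}. Since $4\kappa=16\tau\beta$, we obtain
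\[
\|F^*\|^2+8\tau(m-2\beta)N(v)\le C\big(\|F\|^2+\|\nabla v\|^2+\tau^2\|v\|^2+\tau Y(v)\big).
\]
We have $m>2\beta$, and $\|\nabla v\|^2+\tau^2\|v\|^2\le C(N(v)+Y(v))$ because $|\nabla\psi|$ is bounded below outside $B$. So for large $\tau$, using \eqref{time} once more for the term $Zv$,
\[
\|F^*\|^2+\tau\big(\|Zv\|^2+\|\nabla v\|^2+\tau^2\|v\|^2\big)\le C\big(\|F\|^2+\tau Y(v)\big).
\]
Now $e^{\tau\phi}\nabla u=\nabla v-\tau v\nabla\psi$. Also $Z^2-Z^{*2}=8\tau\beta t\,\partial_t+4\tau\beta$, so
\[
F-F^*=-4e^{\tau\phi}G_\tau u+2\tau(2\beta+\Delta h)v .
\]
This proves \eqref{one} for each $k$ separately, with the additional term
\[
C\tau\iint_{B_k\times\RR}e^{2\tau\phi^k}\big(|\nabla u|^2+\tau^2u^2\big)
\]
on the right. By \eqref{balls} there is $\delta>0$ such that $\phi^l-\phi^k=a_2(\mu_l^2-\eta_k\mu_k^2)\ge\delta$ on $B_k\times\RR$ for $l\ne k$. When the two inequalities are added, the additional terms are therefore at most $Ce^{-2\tau\delta}$ times the left-hand side, and they are absorbed for large $\tau$.
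\QED

\subsection{Proof of Theorem \ref{carleman}}

Let $\la\ge\la_0:=2\tau_0$ and $s>0$. Inequality \eqref{one} holds for $\tau=\tau_n:=n\la/2$ for every integer $n\geq0$; for $n=0$ its left-hand side is zero. Multiply it by $(2s)^n/n!$ and sum over $n$. At each point $(x,t)$,
\[
\frac{(2s)^n}{n!}\,e^{2\tau_n\phi}=e^{2s\varphi}\pi_n,\qquad \pi_n=e^{-2s\varphi}\frac{(2s\varphi)^n}{n!},
\]
and $(\pi_n)$ is the Poisson distribution with mean $2s\varphi$. Thus
\[
\sum\pi_n=1,\qquad\sum\pi_n\tau_n=\sigma,\qquad\sum\pi_n\tau_n^2=\sigma^2+\frac{\la\sigma}2 .
\]
Since $\partial_\nu w=e^{s\varphi}\partial_\nu u$ on $\Gamma$, the summed right-hand side is that of \eqref{two}, up to a constant.

On the left, Jensen's inequality and $\tau_n^3\ge\tau_n^2$ give
\[
\sum\pi_n\tau_n^3\ge\max(\sigma^2,\sigma^3),\qquad \sum\pi_n|G_{\tau_n}u|^2\ge|\overline G|^2,
\]
where
\[
\overline G=\sum\pi_nG_{\tau_n}u=\sigma E(\phi,u)+\Big(\sigma^2+\frac{\la\sigma}2\Big)E(\phi)u .
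\]
So, for each weight, the right-hand side of \eqref{two} controls
\[
\iint_Qe^{2s\varphi}\Big(|\overline G|^2+\sigma|\nabla_{x,t}u|^2+(\sigma^2+\sigma^3)u^2\Big).
\]
It remains to substitute $\nabla_{x,t}w=e^{s\varphi}(\nabla_{x,t}u+\sigma u\nabla_{x,t}\phi)$. This bounds the term $\sigma|\nabla_{x,t}w|^2$, and it gives
\[
P_2w=-2e^{s\varphi}\overline G+(\gamma-1)\sigma L(\phi)w .
\]
As $L(\phi)=-2\beta-\Delta h$ is bounded, $P_2w$ is controlled, and then so is $P_1w$ by \eqref{split}.
\QED

\section{Proof of the stability of the inverse problem}\label{sec:inv}

Set
\begin{equation}\label{T0}
\Lambda=\max_{k=1,2}\ \max_{\overline\Om}\mu_k,\qquad T_0=\Lambda\sqrt{2a_1/m}.
\end{equation}
The condition $T>D_0\sqrt{a_1/\beta}$ of \cite[Theorem 3]{BMO} implies $T>T_0$, since the constant $D_0$ there bounds the gauges and $\beta<m/2$ by Remark~\ref{compare}. We first treat the linear problem
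\begin{equation}\label{lp}
Ly+qy=f(x)R(x,t)\ \text{ in }\Om\times(0,T),\qquad y|_\Gamma=0,\qquad y(0)=y_t(0)=0 .
\end{equation}

\begin{teo}\label{lin}
Let $T>T_0$. Suppose that $\|q\|_{L^\infty(\Om)}\le K$, $\|R\|_{H^1(0,T;L^\infty(\Om))}\le K$ and $|R(\cdot,0)|\ge r>0$ a.e. There is $C=C(a_1,a_2,\Om_1,\Om,T,K,r)$ such that, for all $f\in L^2(\Om)$, the solution of \eqref{lp} satisfies
\[
\|f\|_{L^2(\Om)}\le C\|\partial_\nu y_t\|_{L^2(\Gamma\times(0,T))} .
\]
\end{teo}

\dem
Choose $\beta<m/2$ and $T_1<T$ with $\beta T_1^2\ge a_1\Lambda^2$, and take $M=a_2$. Then $0\le\phi^k(x,0)\le a_1\Lambda^2$, so
\begin{equation}\label{levels}
\phi^k(x,t)\le\phi^k(x,0)\ \text{ for all }t,\qquad \phi^k(x,t)\le0\le\phi^k(x,0)\ \text{ for }|t|\ge T_1 .
\end{equation}
The function $z=y_t$ is the finite energy solution of
\[
Lz+qz=fR_t,\qquad z|_\Gamma=0,\qquad z(0)=0,\quad z_t(0)=fR(\cdot,0),
\]
and $\|z(t)\|+\|z_t(t)\|\le C\|f\|$. Extend $z$ and $R_t$ as odd functions of $t$. The equation then holds in $Q$, because $z(0)=0$. Take $\theta\in C_c^\infty(-T,T)$ equal to $1$ on $[-T_1,T_1]$. Then $u=\theta z\in X$ and
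\[
Lu=\theta fR_t+2\theta'z_t+\theta''z-qu .
\]
Let $I$ be the left-hand side of \eqref{one}, and let $J=\sum_k\int_\Om e^{2\tau\phi^k(x,0)}f^2$. By \eqref{levels},
\begin{equation}\label{source}
\sum_k\iint_Qe^{2\tau\phi^k}|Lu|^2\le CJ+C\tau^{-3}I .
\end{equation}
For large $\tau$, Proposition~\ref{oneprop} therefore gives
\begin{equation}\label{I}
I\le CJ+C_\tau\|\partial_\nu z\|^2_{L^2(\Gamma\times(0,T))},
\end{equation}
where only $C_\tau$ depends on $\tau$.

For either weight, $v=e^{\tau\phi}u$ belongs to $X$, vanishes at $t=0$, and solves
\[
Lv+\tau^2E(\phi)v=H:=e^{\tau\phi}\big(Lu+2G_\tau u+\tau L(\phi)u\big).
\]
Since $\partial_tE(\phi)=8\beta^2t$, the energy identity on $(0,T)$ reads
\[
\|v_t(0)\|^2+8\beta^2\tau^2\int_0^T\!\!\int_\Om t\,v^2=-2\int_0^T\!\!\int_\Om Hv_t .
\]
Here $\|H\|_{L^2(Q)}^2\le C(I+J)$ by \eqref{source}, $\|v_t\|_{L^2(Q)}^2\le C\tau^{-1}I$, and $v_t(0)=e^{\tau\phi(\cdot,0)}fR(\cdot,0)$. Adding over the two weights and using \eqref{I}, we get
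\[
r^2J\le C\tau^{-1/2}(I+J)\le C\tau^{-1/2}J+C_\tau\|\partial_\nu z\|^2_{L^2(\Gamma\times(0,T))} .
\]
Fix $\tau$ so large that the first term on the right is absorbed. Since $J\ge\|f\|^2$, the theorem follows.
\QED

\noindent{\em Proof of Theorem \ref{ip}:}
The difference $y=u(q)-u(p)$ solves \eqref{lp} with $f=p-q$ and $R=u(p)$, and $R(\cdot,0)=u_0$. Theorem~\ref{lin} applies with the same $K$ for all $q\in\mathcal U$.
\QED

\end{document}
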